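# The optimal constant in the derived length bound for products of characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a faithful irreducible character of a finite solvable group $G$, and let $\eta(\chi)$ be the number of distinct nonprincipal irreducible constituents of $\chi\bar\chi$. Adan-Bante proved that $\operatorname{dl}(G)\le C\eta(\chi)+D$ for unspecified absolute constants $C$ and $D$. We prove that the least possible value of $C$ is $5/2$. This determines, up to an additive constant, the largest derived length compatible with a given value of $\eta(\chi)$. We obtain the same optimal constant for the product of two arbitrary irreducible characters.

## 1. Introduction

All groups are finite, and $\operatorname{dl}$ denotes derived length.

### Previous results

Adan-Bante [1, Theorem A] proved that there are constants $C,D$ such that
$$\operatorname{dl}(G/\ker\chi)\le C\eta(\chi)+D$$
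for every solvable $G$ and every $\chi\in\operatorname{Irr}(G)$. In [2] she extended this to any product $\chi\psi$ of irreducible characters: for each irreducible constituent $\alpha$, the derived length of $\ker\alpha/\ker(\chi\psi)$ is at most a linear function of the number of distinct constituents.

Both proofs use Keller's orbit theorem [10], and neither specifies the constants. For supersolvable groups and nonlinear $\chi$, the bound $2\eta(\chi)-1$ is proved in [1]. In [3] she classified the case $\eta(\chi)=1$ and obtained the bound $18$ when $\eta(\chi)=2$. I know of no later improvement for general solvable groups.

### New results

Put $D=20000$. No attempt has been made to optimize this value.

**Theorem A.** *Let $G$ be solvable and $\chi\in\operatorname{Irr}(G)$. Then*
$$\operatorname{dl}(G/\ker\chi)\le\min\left\{\tfrac52\,\eta(\chi)+D,\ \ 5\eta(\chi)+1\right\}.$$
*Conversely, for every $n\ge1$ there is a solvable group $G$ with a faithful $\chi\in\operatorname{Irr}(G)$ such that*
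$$\eta(\chi)=n\qquad\text{and}\qquad\operatorname{dl}(G)=\lfloor(5n+7)/2\rfloor .$$

Thus Adan-Bante's theorem holds with $C=5/2$ and with no smaller constant. The bound $5\eta(\chi)+1$ is attained when $\eta(\chi)=1$, and it lowers $18$ to $11$ when $\eta(\chi)=2$. We do not determine the best additive constant.

The upper bounds are the case $N=G$ of a relative statement.

**Theorem B.** *Let $G$ be solvable, $N\trianglelefteq G$ and $\chi\in\operatorname{Irr}(G)$. Suppose that the nonprincipal irreducible constituents of $(\chi\bar\chi)_N$ form $n$ orbits under $G$. Then*
$$\operatorname{dl}(N/\ker\chi_N)\le\min\{\tfrac52n+D,\ 5n+1\}.$$

**Corollary C.** *Let $G$ be solvable and $\chi,\psi\in\operatorname{Irr}(G)$. If $\chi\psi$ has $m$ distinct irreducible constituents and $\alpha$ is one of them, then*
$$\operatorname{dl}(\ker\alpha/\ker(\chi\psi))\le\min\{\tfrac52m+D,\ 5m-4\}.$$
*The coefficient $5/2$ is best possible.*

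*Proof.* Put $N=\ker\alpha$. Then $\chi_N$ and $\bar\psi_N$ share an irreducible constituent, so they have the same irreducible constituents. Hence so do $(\chi\psi)_N$ and $(\chi\bar\chi)_N$, and $\ker\chi_N\le\ker(\chi\psi)$. Apply Theorem B with $n\le m-1$. For optimality take $\psi=\bar\chi$ and $\alpha=1_G$ in the examples of Theorem A. ∎

### Method

As in [1], we first find constituents of $\chi\bar\chi$ that are distinguished by their kernels. This gives the coefficient $5$. In the extremal examples, however, about half of the constituents are nontrivial on one abelian normal subgroup, and kernels do not separate them.

To count these, we attach to each constituent a *support* in an auxiliary $G$-set $\Delta$. Section 4 constructs $\Delta$ so that the support of $\chi$ is small and the group induced on $\Delta$ has large derived length. Proposition 3.2 then supplies the missing half of the constituents.

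## 2. Orbits on modules

Modules in this section are finite. For a subgroup $U$ of a $G$-module $Y$, let $o(U)$ be the number of $G$-orbits on $Y$ that meet $U\setminus\{0\}$. The subgroup $U$ need not be $G$-invariant.

**Lemma 2.1.** *Let $A\trianglelefteq G$ and let $Y$ be an $\mathbb F_pG$-module.*

*(a) If $W\le Y$ is an irreducible $A$-submodule, then its stabilizer $G_W$ has exactly $o(W)$ orbits on $W\setminus\{0\}$.*

*(b) An $A$-submodule $U\le Y$ has at most $o(U)$ isomorphism types of composition factors.*

*(c) If $A$ is an abelian $p'$-group and $B\le A$, then a $B$-submodule $U\le Y$ has at most $o(U)$ homogeneous components.*

*Proof.* (a) Distinct $G$-conjugates of $W$ intersect trivially.

(b) Suppose first that $U$ is completely reducible. Choose a nonzero vector $u_i$ in each homogeneous component. The $A$-module generated by $u_1+\dots+u_i$ involves exactly $i$ types, so these sums lie in different $G$-orbits.

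In general, let $Y_0$ be the socle of $Y$ as an $A$-module. It is $G$-invariant, and
$$o(U)\ge o(U\cap Y_0)+o((U+Y_0)/Y_0).$$
Now use induction on $|Y|$.

(c) Choose a nonzero vector $u_i$ in each homogeneous component of $U$. The $B$-homogeneous components of $Y$ are $A$-invariant. Hence the dimension of the $A$-module generated by $u_1+\dots+u_i$ increases strictly with $i$. This dimension is constant on $G$-orbits. ∎

**Lemma 2.2.** *Let $R\trianglelefteq G$ be a $q$-group with $R'$ elementary abelian and central in $R$. Let $Y$ be an $\mathbb F_pG$-module, where $p\ne q$. Suppose that $B\le R$ induces an extraspecial group $\bar B$ of order $q^{2k+1}$ on an irreducible $B$-submodule $U\le Y$. Then $k\le o(U)+3$.*

*Proof.* Assume $k\ge4$. We first find $u\in U$ with $C_R(u)=C_R(U)$.

The field $\mathbb K=\operatorname{End}_B(U)$ contains $Z(\bar B)$, so $|\mathbb K|>q$. Also $\dim_{\mathbb K}U=q^k$. A noncentral $b\in\bar B$ has scalar $q$th power and is conjugate to $bz$ for every $z\in Z(\bar B)$. It therefore has at most $q$ eigenspaces over $\mathbb K$, each of dimension at most $q^{k-1}$. For $k\ge4$ we have
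$$q^{2k+1}|\mathbb K|^{q^{k-1}}<|\mathbb K|^{q^k}.$$
So some nonzero $u\in U$ is not an eigenvector of any noncentral element of $\bar B$.

Let $x\in C_R(u)$. Decompose $Y$ into irreducible $R$-modules, and let $\pi:Y\to V$ be a projection onto a summand with $\pi(U)\ne0$. Then $\pi$ is injective on $U$. It suffices to show that $x$ centralizes $\pi(U)$.

On $V$, both $R'$ and $B'$ induce the same fixed-point-free group of order $q$. The map $y\mapsto[y,x]|_V$ is a homomorphism from $B$ to this group. It is trivial on $C_B(U)$, since $[y,x]$ then fixes $\pi(u)$. As $\bar B$ is extraspecial, this map equals $y\mapsto[y,b]|_V$ for some $b\in B$.

Thus $c=xb^{-1}$ commutes with $B$ on $V$, and $\pi(u)c=\pi(u)b^{-1}\in\pi(U)$. It follows that $c$ preserves $\pi(U)$ and acts on it as an element of $\mathbb K$. Hence $u$ is an eigenvector of $b$, so $b$ is scalar on $U$. Then $x=cb$ is scalar on $\pi(U)$ and fixes $\pi(u)$. So it centralizes $\pi(U)$, as required.

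Next, $\bar B$ has a noncentral element $y$ of order $q$. The space $C_U(y)$ is nonzero, and $C_{\bar B}(y)$ induces an extraspecial group of order $q^{2k-1}$ on any irreducible submodule $U_1$ of it. Moreover $C_R(U_1)>C_R(U)$.

Repeating the argument for $k,k-1,\dots,4$ gives $k-3$ nonzero vectors of $U$ whose centralizers in $R$ have different orders. They lie in different $G$-orbits. ∎

**Lemma 2.3.** *Let $M\le R$ be normal $q$-subgroups of $G$, with $M\le Z(R)$ and with $M$ and $R/M$ elementary abelian. Let $B\le R$, and let $Y$ be an $\mathbb F_pG$-module, where $p\ne q$. For a $B$-submodule $U\le Y$ put $\bar B=B/C_B(U)$ and*
$$\kappa(U)=\begin{cases}\operatorname{rank}\bar B&\text{if $R$ is abelian,}\\ \log_q|\bar B:Z(\bar B)|&\text{otherwise.}\end{cases}$$
*Then $\kappa$ is subadditive on direct sums, and $\kappa(U)\le\min\{\dim U,\ 8\,o(U)^2\}$.*

*Proof.* Subadditivity is clear. If $R$ is abelian, then $B$ induces a cyclic group on each homogeneous component of $U$, and Lemma 2.1(c) applies.

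Otherwise decompose $U$ into its $(B\cap M)$-homogeneous components $U_i$. These are $B$-invariant, and there are at most $o(U)$ of them by Lemma 2.1(c). Let $W_i\le U_i$ be an irreducible $B$-submodule. Since $B'\le B\cap M$, we have $\kappa(U_i)=\kappa(W_i)$.

On $W_i$, the image of $B\cap M$ has order at most $q$ and contains all commutators and $q$th powers of the image of $B$. Hence $\kappa(W_i)=2k_i$ is even. If $k_i>0$, lifts of a basis of the central quotient generate an extraspecial group of order $q^{2k_i+1}$. This group acts faithfully on each of its irreducible submodules in $W_i$.

Thus $2k_i\le q^{k_i}\le\dim U_i$, and $k_i\le o(U)+3$ by Lemma 2.2. Summing over $i$ gives both bounds. ∎

We use the following published results.

**(F1)** (Dixon [5], Newman [12]; see [11, Theorem 3.9].) A solvable permutation group of degree $t$ has derived length at most $\frac52\log_3t$. A solvable completely reducible linear group of dimension $t$ has derived length at most $8+\frac52\log_3(t/8)$.

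**(F2)** (See [11, §1] and [13, §2].) A primitive solvable subgroup $P$ of $GL(t,p)$ has a normal subgroup $F$ that is a central product $C\circ(E_1\times\dots\times E_l)$ of normal subgroups of $P$. Here $C$ is cyclic, $l\ge0$, and the $E_i$ are extraspecial groups for distinct primes different from $p$. The group $P_i$ induced by $P$ on $E_i/Z(E_i)$ is completely reducible, and $P/F$ embeds in $\operatorname{Aut}(C)\times\prod_iP_i$.

**(F3)** (Huppert; see [11, Theorem 6.8].) If a solvable $P\le GL(t,p)$ is transitive on nonzero vectors, then $P$ is metacyclic, or $t=2$, or $p^t=3^4$ and $P$ has a normal extraspecial subgroup with metacyclic quotient.

**(F4)** (Foulser [7, Theorem 1.2]; see also [6].) If $P$ in (F2) is a maximal solvable subgroup with at most three orbits on nonzero vectors, then $P$ is metacyclic or $|F:C|\in\{4,9,16\}$.

For $r\ge1$ define
$$h(r)=\min\left\{\tfrac12(5r+3),\ 10+5\log_3r\right\}.$$

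**Lemma 2.4.** *An irreducible solvable group $P\le GL(t,p)$ with at most $r$ orbits on nonzero vectors has $\operatorname{dl}(P)\le h(r)$.*

A logarithmic bound with other constants follows from [10]. We need the exact linear bound as well.

*Proof.* Suppose first that $P$ is primitive. We may enlarge $P$ to a maximal solvable subgroup. By (F2),
$$\operatorname{dl}(P)\le2+\max\{1,\operatorname{dl}(P_1),\dots,\operatorname{dl}(P_l)\}.$$
Each $E_i$ acts homogeneously, hence faithfully on its irreducible submodules. By Lemma 2.2, $E_i/Z(E_i)$ has dimension at most $2(r+3)$. So (F1) gives
$$\operatorname{dl}(P)\le10+\tfrac52\log_3\frac{r+3}4\le10+\tfrac52\log_3r.\tag{1}$$

For $r\ge4$ the middle expression is at most $(5r+3)/2$. For $r=2,3$, (F4) shows that $P$ is metacyclic or each $P_i$ embeds in $GL(2,2)$, $GL(2,3)$ or $Sp(4,2)\cong S_6$. Then $\operatorname{dl}(P)\le6$. For $r=1$, (F3) and (F1) give $\operatorname{dl}(P)\le4$.

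In general, the module is a direct sum of $w$ transitively permuted subspaces, and the stabilizer of one of them induces a primitive group $P_0$ on it. If $P_0$ has $r_0$ nonzero orbits, counting nonzero components of vectors gives $r\ge r_0+w-1$. Also
$$\operatorname{dl}(P)\le\operatorname{dl}(P_0)+\tfrac52\log_3w.$$
The logarithmic bound follows from (1), and the linear bound from $\log_3w\le w-1$. ∎

## 3. Jumps in the derived series

From now on $G$ is solvable, $N\trianglelefteq G$, and $N_j=N^{(j)}$.

A *packet* of a character $\Psi$ of $G$ is a $G$-orbit of nonprincipal irreducible constituents of $\Psi_N$. If $A\trianglelefteq G$ and $A\le N$, each packet lies over exactly one $G$-orbit in $\operatorname{Irr}(A)$. The packet is *trivial on $A$* if this orbit is $\{1_A\}$. It has *depth $j$* if it is trivial on $N_{j+1}$ but not on $N_j$.

We regard the linear characters of a normal subgroup of $G$ as a $G$-module.

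**Lemma 3.1.** *Let $a\le b$, and let $\Psi$ be a character of $N_a$. Suppose that the linear constituents of $\Psi_{N_b}$ have multiplicity one and form a nontrivial group $U$. Then*
$$b-a+1\le h(o(U))+1\le\tfrac52\,(o(U)+1).$$

*Proof.* We may assume $a<b$. Let $W\le U$ be an irreducible $N_a$-submodule. By Lemmas 2.1(a) and 2.4, the group induced by $N_a$ on $W$ has derived length at most $h(o(U))$.

Suppose that $N_{b-1}$ fixes a nonprincipal $\mu\in W$. Then it preserves the one-dimensional $\mu$-eigenspace in a module affording $\Psi$. Its derived subgroup $N_b$ acts trivially on this space, which is absurd. So $N_{b-1}$ acts nontrivially on $W$, and the derived length above is at least $b-a$. ∎

### The bound $5n+1$

In proving Theorem B we may factor out $\ker\chi$. So assume that $\chi$ is faithful and $d=\operatorname{dl}(N)\ge2$.

Let $e_j$ be the common degree of the irreducible constituents of $\chi_{N_j}$. Then
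$$e_0\ge\dots\ge e_{d-2}>e_{d-1}=1.$$
Call $j$ a *degree jump* if $e_j>e_{j+1}$. Partition $\{0,\dots,d-2\}$ into intervals $[a,b]$ in which $b$ is the only degree jump.

For such an interval take $\theta\in\operatorname{Irr}(N_a)$ under $\chi$. Then $\vartheta=\theta_{N_b}$ is irreducible. The linear constituents of $\vartheta\bar\vartheta$ have multiplicity one and form the group $U=\{\mu:\mu\vartheta=\vartheta\}$. This group is nontrivial because $\vartheta_{N_{b+1}}$ is reducible.

Hence $\chi\bar\chi$ has at least $o(U)\ge1$ packets of depth $b$, and Lemma 3.1 gives $b-a+1\le5\,o(U)$. Summing over the intervals yields
$$d\le5n+1.$$

### A count for permutation groups

For a $G$-set $\Delta$, write $N^\Delta$ for the permutation group induced by $N$.

**Proposition 3.2.** *Let $\Delta$ be a transitive $G$-set, and let $S\subseteq\Delta$ have size $s\ge1$ and setwise stabilizer $G_S$. Let $u$ be the number of packets of $(1_{G_S})^G$. Let $v$ be the number of $G$-orbits of subsets of $\Delta$ that contain a set $S\cup S^g$ with $g\in N$ and $S\cap S^g=\varnothing$. Then*
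$$\operatorname{dl}(N^\Delta)\le\tfrac52(u+v)+(1+3\log_2s)(19+7\log_2s).$$

*Proof.* All $N_j$-orbits on $\Delta$ have the same length $\ell_j$. Partition $\{0,\dots,\operatorname{dl}(N^\Delta)-1\}$ into intervals $[a,b]$ with $\ell_a=\ell_b>\ell_{b+1}$.

Let $c_j(T)$ be the number of $N_j$-orbits meeting a subset $T$. It depends only on the $G$-orbit of $T$. Let $u_b$ count those of the $u$ packets that have depth $b$. Let $v_b$ count those of the $v$ orbits whose members $T$ satisfy
$$c_j(T)=c_j(S)\ \text{ for } j\le b,\qquad c_{b+1}(T)>c_{b+1}(S).$$
Then $\sum u_b\le u$ and $\sum v_b\le v$. Moreover:

$(*)$ If $g\in N_b$, $S\cap S^g=\varnothing$, and $S^g$ meets an $N_{b+1}$-orbit that $S$ misses, then $S\cup S^g$ is counted by $v_b$.

Fix an interval $[a,b]$. For $x\in S$, let $O$ be the $N_b$-orbit of $x$, which is also its $N_a$-orbit. The nontrivial abelian group
$$B=N_b/(N_b)_xN_{b+1}$$
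permutes the $N_{b+1}$-orbits in $O$ regularly. Put $U=\operatorname{Irr}(B)$. Lemma 3.1, applied to the permutation character of $N_a$ on $O$, gives
$$b-a+1\le h(o(U))+1.\tag{2}$$
Call the interval *good* if $\ell_{b+1}>s^2$ and $c_{b+1}(S)<2c_b(S)$.

*Good intervals.* We can choose $x$ so that $S\cap O$ lies in a single $N_{b+1}$-orbit $O'$. Then $N_b\cap G_S$ stabilizes $O'$. So every member of $U$ is a constituent of $((1_{G_S})^G)_{N_b}$, and $o(U)\le u_b$.

Choose $g\in N_b$ moving $O'$. For uniformly random $y\in N_{b+1}$, the expected size of $S\cap S^{gy}$ is at most $s^2/\ell_{b+1}<1$. Hence $v_b\ge1$ by $(*)$. Now (2) gives
$$b-a+1\le\tfrac52(u_b+1)\le\tfrac52(u_b+v_b).$$

*Other intervals.* At most $\log_2s$ intervals have $c_{b+1}(S)\ge2c_b(S)$. At most $1+2\log_2s$ have $\ell_{b+1}\le s^2$, because $\ell_{j+1}$ divides $\ell_j$. So at most $1+3\log_2s$ intervals are not good.

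For such an interval take any $x\in S$. The proportion of $g\in N_b$ with $S\cap S^g\ne\varnothing$ is at most $s^2/|O|$. Thus all but at most $s^2$ points of $O$ have the form $x^g$ with $g\in N_b$ and $S\cap S^g=\varnothing$.

By $(*)$, all but at most $s^2+s$ of the $N_{b+1}$-orbits in $O$ therefore contain a point $y$ such that $x$ and $y$ lie together in a set counted by $v_b$. These pairs $(x,y)$ fall into at most $4s^2v_b$ orbits under $G$.

Consequently $G_x$ has at most $4s^2(v_b+1)$ orbits on the set of $N_{b+1}$-orbits in $O$. This $G_x$-set is isomorphic to $B$. By Brauer's permutation lemma, $o(U)\le4s^2(v_b+1)$. Hence
$$b-a+1\le11+5\log_3\bigl(4s^2(v_b+1)\bigr)\le\tfrac52v_b+19+7\log_2s.$$
Summing over all intervals completes the proof. ∎

## 4. Constructing a small support

We begin with a variant of the Hall–Higman minimal subgroup argument. Write $\gamma_\infty(P)$ for the last term of the lower central series of $P$. Write $O^q(P)$ for its smallest normal subgroup of $q$-power index.

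**Lemma 4.1.** *Let $P$ be a nonnilpotent normal subgroup of a solvable group $\Gamma$. There are a prime $q$ and normal $q$-subgroups $M<R$ of $\Gamma$, with $R\le\gamma_\infty(P)$, such that:*

- *$X=R/M$ is a chief factor of $\Gamma$ that is not centralized by $O^q(P)$;*
- *$M$ is elementary abelian and is centralized by $O^q(P)$.*

*In particular, $M\le Z(R)$.*

*Proof.* Choose $R$ minimal among the nontrivial normal subgroups of $\Gamma$ with $[R,P]=R$. Such subgroups exist, since $\gamma_\infty(P)$ is one, and all of them lie in $\gamma_\infty(P)$. Let $X=R/M$ be a chief factor of $\Gamma$.

By minimality, the series $M\ge[M,P]\ge[M,P,P]\ge\cdots$ reaches $1$. As $R\le P$ and $R'\le M$, the group $R$ is nilpotent. By minimality it is a $q$-group.

Since $P$ stabilizes a series of $M$, it induces a $q$-group on $M$. So $O=O^q(P)$ centralizes $M$. Since $[X,P]=X$, the group $O$ does not centralize $X$.

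Put $F=C_O(X)$, which contains $R$. Commutation induces a bimultiplicative map $X\times F\to M$, so $[R,F]$ is elementary abelian. It remains to show that $M=[R,F]$.

Let $A/F$ be a minimal normal subgroup of $\Gamma/F$ contained in $O/F$. It acts faithfully on $X$, so it is a $q'$-group and $C_X(A)=1$. Coprime action on the abelian group $\bar R=R/[R,F]$ gives
$$\bar R=[\bar R,A]\times\bar M.$$
Both factors are $\Gamma$-invariant. Thus $[R,P]=R$ forces $[\bar M,P]=\bar M$, and so $\bar M=1$. ∎

**Proposition 4.2.** *Let $\chi\in\operatorname{Irr}(G)$ be faithful, and suppose that $b\ge2$ and $e_{b-2}=e_b>1$. Then there exist*

- *an abelian normal subgroup $Z$ of $G$ with $Z\le N_b$, and a linear constituent $\lambda$ of $\chi_Z$;*
- *a transitive $G$-set $\Delta$ on which $N_{b-1}$ acts trivially;*
- *subgroups $T_\delta\le Z$ for $\delta\in\Delta$, with $(T_\delta)^g=T_{\delta^g}$ for all $g\in G$;*

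*with the following property. Put $S=\{\delta\in\Delta:T_\delta\not\le\ker\lambda\}$, and let $\rho_0$ be the number of packets of $\chi\bar\chi$ that are trivial on $Z$ but not on $N_{b-1}$. Then*
$$1\le|S|\le64(\rho_0+1)^2,\qquad \operatorname{dl}(N^\Delta)\ge b-12-4\log_2(\rho_0+1).$$

*Proof.* Put $Q=N_{b-2}$ and $P=N_{b-1}$. A nonlinear irreducible character of a nilpotent group is induced from a normal subgroup of prime index, so it is reducible on the derived subgroup. Since $e_{b-1}=e_b>1$, the group $P$ is not nilpotent.

**Step 1. A tower of sections.** Put $F_0=1$. If $P/F_{t-1}$ is not nilpotent, apply Lemma 4.1 to it in $G/F_{t-1}$. This gives $q_t$, $R_t$, $M_t$ and $X_t$. Put $O_t=O^{q_t}(P/F_{t-1})$, and define $F_t\trianglelefteq G$ by
$$F_t/F_{t-1}=C_{O_t}(X_t).$$
Then $F_{t-1}<F_t\le P$. The process stops at some $k\ge1$ with $P/F_k$ nilpotent.

For $t<k$, the group $R_{t+1}$ lies in the image of $O_t$ in $G/F_t$. It therefore centralizes $M_t$ and acts faithfully on $X_t$. In particular $q_{t+1}\ne q_t$.

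We distinguish three types of level, and define $Z_t$ and $C_t$ accordingly.

| Type | Condition | $Z_t$ | $C_t$ |
|---|---|---|---|
| I | $M_t=1$ | $R_t$ | $R_t$ |
| II | $R_t$ nonabelian | $M_t$ | $R_t$ |
| III | $R_t$ abelian, $M_t\ne1$ | $M_t$ | $F_t/F_{t-1}$ |

Put $\bar C_t=C_t/C_{C_t}(R_t)$, which is trivial in type I. Commutation induces a $G$-equivariant pairing
$$X_t\times\bar C_t\to M_t,$$
which embeds $\bar C_t$ in $\operatorname{Hom}(X_t,M_t)$. In types II and III the pairing is nontrivial; for type III this is the equality $M=[R,F]$ from the proof of Lemma 4.1. Its kernel in the chief factor $X_t$ is then trivial.

For $X_0\le X_t$ put $\tau_t(X_0)=X_0$ in type I, and $\tau_t(X_0)=[X_0,\bar C_t]$ otherwise. Thus $\tau_t(X_0)\le Z_t$, and $\tau_t(X_0)\ne1$ whenever $X_0\ne1$.

The group $F_t$ centralizes $X_t$ and $M_t$, hence also $\bar C_t$. So
$$Y_t=\operatorname{Irr}(X_t)\oplus\operatorname{Irr}(\bar C_t)$$
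is an $\mathbb F_{q_t}[G/F_t]$-module. For a subgroup $A$ of $R_t$ (respectively $C_t$), write $A^\perp$ for the annihilator of its image, taken in the first (respectively second) summand.

**Step 2. Subspaces attached to $\chi$.** Put $Z=Z_1$, so that $Z\le R_1\le N_b$. Choose $\phi\in\operatorname{Irr}(R_1)$ under $\chi$. Let $\lambda$ be the unique linear constituent of $\phi_Z$, and let $H$ be the inertia group of $\phi$ in $G$. For $A\le G/F_{t-1}$, write $H(A)$ for the intersection of $A$ with the image of $H$.

Starting from $J_1=\ker\lambda$, define recursively
$$K_t=\begin{cases}H(R_t)\cap J_t&\text{in type I,}\\ \{x\in H(R_t):[x,H(C_t)]\le J_t\}&\text{in types II and III,}\end{cases}$$
$$U_t=K_t^\perp\oplus H(C_t)^\perp\le Y_t,\qquad J_{t+1}=C_{Z_{t+1}}(U_t)\quad(t<k).$$
All these groups are $H$-invariant. They have the following property.

$(\dagger)$ *Suppose that $A\le G/F_t$ centralizes $M_t$ and leaves $U_t$ invariant. If $X_0\le X_t$ is an irreducible $A$-submodule with $\tau_t(X_0)\not\le J_t$, then $X_0$ or its dual is an $A$-composition factor of $U_t$.*

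To see this, let $\bar K$ be the image of $K_t$ in $X_t$; it is $A$-invariant. If $X_0\not\le\bar K$, then $X_0$ embeds in $X_t/\bar K$, which is the dual of $K_t^\perp$.

If $X_0\le\bar K$, the level is not of type I. Choose $\zeta\in\operatorname{Irr}(M_t/J_t)$ nontrivial on $\tau_t(X_0)$. Then $x\mapsto\zeta([x,\,\cdot\,])$ is a nonzero $A$-homomorphism from $X_0$ to $H(C_t)^\perp$. This proves $(\dagger)$.

**Step 3. Large subspaces of $U_t$ meet few orbits.** For $1\le t\le k$, let $\rho_t$ count the packets of $\chi\bar\chi$ that are trivial on $ZF_{t-1}$ but not on $F_t$. Then $\rho_1+\dots+\rho_k\le\rho_0$.

Put $V_t=H(R_t)^\perp$ and $V'_t=H(C_t)^\perp$, with one exception: if level $1$ has type II, put $V_1=K_1^\perp$. These are $H$-invariant subspaces of the two summands of $U_t$. We claim that
$$o(V_t)\le\rho_t,\qquad o(V'_t)\le\rho_t.\tag{3}$$

Since $\chi$ is induced from $H$, the character $(1_H)^G$ is contained in $\chi\bar\chi$. So is the permutation character of $G$ on the cosets of $HF_{t-1}$. Hence, for $A\trianglelefteq G/F_{t-1}$, every linear character of $A$ that is trivial on $H(A)$ lies under $\chi\bar\chi$.

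In the exceptional case, $K_1=Z(\phi)$ and $R_1/K_1$ is abelian. So $\phi\bar\phi=(1_{K_1})^{R_1}$ by [9, Corollary 2.30 and Theorem 2.31].

Thus all members of $V_t$ and of $V'_t$ lie under $\chi\bar\chi$. They are characters of normal subgroups of $G$ contained in $F_t$, and they are trivial on $ZF_{t-1}$. This proves (3).

Let $m_t=\dim U_t/(V_t\oplus V'_t)$. We have $m_1\le1$ in type I and $m_1=0$ in type II. In type III, $H$ fixes the linear character $\phi$, so $K_1=R_1$ and again $m_1=0$.

For $t\ge2$ use the function $\kappa$ of Lemma 2.3 with $R=R_t$, $B=H(R_t)$ and $Y=Y_{t-1}$. Then
$$m_t=\log_{q_t}|BM_t:K_tM_t|\le\kappa(U_{t-1}).$$
Indeed, in type II the group $K_t$ is the preimage of the centre of $B/C_B(U_{t-1})$. In types I and III it contains $C_B(U_{t-1})$, because $U_{t-1}$ is $H$-invariant, and $BM_t/K_tM_t$ is elementary abelian.

By Maschke's theorem, the $B$-module $U_{t-1}$ is the direct sum of $V_{t-1}$, $V'_{t-1}$ and a submodule of dimension $m_{t-1}$. Lemma 2.3 and (3) now give
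$$m_t\le m_{t-1}+16\rho_{t-1}^2.$$
Therefore, for all $t$,
$$m_t\le m:=1+16\rho_0^2.\tag{4}$$

At the top level we need one more pair of subspaces. In $\operatorname{Irr}(Z_k)$, let $\Xi$ be the annihilator of $H(Z_k)\cap J_k$, and let $\Xi'$ be the annihilator of $H(Z_k)$. Then
$$o(\Xi')\le\rho_0,\qquad\dim\Xi/\Xi'\le m.\tag{5}$$
For $k=1$ we have $\Xi'=0$ and $\dim\Xi\le1$. For $k\ge2$, repeat the proofs of (3) and (4) with $R=Z_k$, $M=1$ and $B=H(Z_k)$, noting that $B\cap J_k=C_B(U_{k-1})$.

**Step 4. The top subspaces are $Q$-invariant.** Choose $\theta\in\operatorname{Irr}(Q)$ under $\chi$ and over $\phi$. Since $\theta_{N_b}$ is irreducible, $N_b$ is transitive on the irreducible constituents of $\theta_{R_1}$. Hence $Q=(H\cap Q)N_b$ and $P=(H\cap P)P'$.

As $P/F_k$ is nilpotent, it follows that $P=(H\cap P)F_k$. Consequently
$$Q=(H\cap Q)F_k.$$
The group $F_k$ acts trivially on $Y_k$ and $Z_k$. So $U_k$, $V_k$, $V'_k$, $\Xi$ and $\Xi'$ are all $Q$-invariant.

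**Step 5. The support and its size.** Write $X=X_k$, $M=M_k$ and $q=q_k$, and put $Q_0=C_Q(M)$. Let $\Delta_1$ be the set of isomorphism types of $Q$-composition factors of $M$. Let $\Delta_2$ be the set of $Q_0$-homogeneous components of $X$. The group $G$ permutes $\Delta^*=\Delta_1\sqcup\Delta_2$.

Clearly $P$ acts trivially on $\Delta_1$. The group induced by $P$ on $X$ is nilpotent and completely reducible, so it is a $q'$-group. It therefore equals the group induced by $O_k$, and $O_k$ lies in the image of $Q_0$. Thus $P$ also acts trivially on $\Delta_2$.

For $\delta\in\Delta_1$, let $T_{k,\delta}$ be the smallest $Q$-submodule of $M$ whose quotient has no composition factor of type $\delta$. For $\delta\in\Delta_2$, put $T_{k,\delta}=\tau_k(\delta)$. For $t<k$ define, in descending order,
$$T_{t,\delta}=\tau_t([X_t,T_{t+1,\delta}]).$$
By Step 1, each $T_{t,\delta}$ is a nontrivial subgroup of $Z_t$. The construction is $G$-equivariant. Put
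$$T_\delta=T_{1,\delta},\qquad S^*=\{\delta\in\Delta^*:T_\delta\not\le\ker\lambda\}.$$
Since $\chi$ is faithful, each $T_\delta$ lies outside the kernel of some conjugate of $\lambda$. So $S^*$ meets every $G$-orbit on $\Delta^*$.

Suppose that $A=T_{t+1,\delta}\le J_{t+1}$. Then $A$ centralizes $U_t$ and $M_t$. By coprime action, $[X_t,A]$ is a sum of nontrivial irreducible $A$-modules. So $(\dagger)$ gives $T_{t,\delta}\le J_t$. It follows that
$$\delta\in S^*\ \Longrightarrow\ T_{k,\delta}\not\le J_k .$$

If $\delta\in S^*\cap\Delta_1$, this implies that $\delta$ occurs in $M/(H(M)\cap J_k)$, the dual of $\Xi$. By (5) and Lemma 2.1(b), there are at most $\rho_0+m$ such $\delta$.

If $\delta\in S^*\cap\Delta_2$, then $(\dagger)$ shows that the type of $\delta$ or its dual occurs in the $Q_0$-module $U_k$. By (3), (4) and Lemma 2.1(b), there are at most $2(2\rho_0+m)$ such $\delta$. Thus
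$$|S^*|\le5\rho_0+3m\le64(\rho_0+1)^2.$$

**Step 6. The derived length on $\Delta^*$.** Put
$$j=\operatorname{dl}(N^{\Delta^*}),\qquad c=\lfloor10+5\log_3(\rho_0+1)\rfloor,\qquad E=N_{j+c}.$$
We first show that $[Q_0,E]$ centralizes $X$.

Take $\delta\in S^*\cap\Delta_2$. Let $W$ be a $Q_0$-composition factor of $U_k$ whose type is that of $\delta$ or its dual. Let $I$ be the stabilizer in $G$ of the isomorphism type of $W$; then $N_j\le I$.

Let $L$ be the group of all $f\in GL(W)$ for which there is $g\in I$ with
$$f^{-1}\,x|_W\,f=(x^g)|_W\qquad\text{for all }x\in Q_0.$$
The quotient of $L$ by the cyclic group $\operatorname{End}_{Q_0}(W)^\times$ is the group of automorphisms induced by $I$ on $Q_0/C_{Q_0}(W)$. So $L$ is solvable. It is irreducible because it contains the image of $Q_0$.

The $Q_0$-module $Y_k$ is completely reducible, since $\bar C_k$ embeds in $\operatorname{Hom}(X,M)$. If $W$ occurs in $V_k$ or $V'_k$, we may therefore take it to be a submodule of that space. Then $L$ contains the group induced by $G_W$. By Lemma 2.1(a) and (3), it has at most $\rho_0$ nonzero orbits. Otherwise $\dim W\le m$.

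Lemma 2.4 in the first case, and (F1) in the second, give $\operatorname{dl}(L)\le c$. Hence $[Q_0,E]$ centralizes $W$, and so it centralizes $\delta$. Being normal in $G$, it centralizes $X$.

Now let $Q_1$ be the centralizer in $Q$ of all $Q$-composition factors of $M$. Then $Q_1\trianglelefteq G$, and $Q_1/Q_0$ is a $q$-group. Since $P=Q'$ induces a $q$-group on $M$, we have $P\le Q_1$. So $Q$ induces a cyclic group on each of these composition factors. The kernels of these actions are $N_j$-invariant, and cyclic groups have abelian automorphism groups. Therefore
$$[Q,E]\le[Q,N_{j+1}]\le Q_1.$$

Use tildes for images in $GL(X)$, and suppose that $Q\le E'$. Then $\tilde Q_0$ is central in $\tilde Q$, so $\tilde Q_1$ is nilpotent. As $\tilde Q_1$ is completely reducible, it is a $q'$-group, and thus $\tilde Q_1=\tilde Q_0$.

It follows that $[\tilde Q,\tilde E,\tilde E]=1$. The three subgroups lemma gives $[\tilde Q,\tilde E']=1$, so $\tilde Q$ is abelian. This is impossible, because $P=Q'$ acts nontrivially on $X$.

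Hence $N_{b-2}\not\le N_{j+c+1}$, and so
$$j\ge b-c-2\ge b-12-4\log_2(\rho_0+1).$$
Finally, choose a $G$-orbit $\Delta\subseteq\Delta^*$ with $\operatorname{dl}(N^\Delta)=j$. Then $S=S^*\cap\Delta$ has the required properties. ∎

## 5. Proof of Theorem B

As in Section 3, let $\chi$ be faithful and $d=\operatorname{dl}(N)\ge2$. We already have $d\le5n+1$.

Suppose first that there is no $b$ with $2\le b\le d-2$ and $e_{b-2}=e_b$. Then any two consecutive indices in $[0,d-2]$ include a degree jump, and $d-2$ is one. So there are at least $(d-1)/2$ degree jumps. Each gives a packet of its own depth, and hence $d\le2n+1$.

Otherwise take the largest such $b$. By the same reasoning, $[b,d-2]$ contains at least $(d-1-b)/2$ degree jumps. Apply Proposition 4.2, put $s=|S|$, and let $u,v$ be as in Proposition 3.2.

For $\nu\in\operatorname{Irr}(Z)$ define its support to be
$$\Sigma(\nu)=\{\delta\in\Delta:T_\delta\not\le\ker\nu\}.$$
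Each packet of $\chi\bar\chi$ lies over one $G$-orbit in $\operatorname{Irr}(Z)$, so it determines one $G$-orbit of supports. Call their common size the *width* of the packet. We exhibit three disjoint families of packets of $\chi\bar\chi$.

1. *Packets trivial on $N_{b-1}$.* The group $G_S$ contains the inertia group of $\lambda$, so $\chi$ is induced from $G_S$. Hence $(1_{G_S})^G$ is contained in $\chi\bar\chi$. Its $u$ packets are trivial on $N_{b-1}$.

2. *Packets of width $2s$.* The character $\lambda\overline{\lambda^g}$ lies under $\chi\bar\chi$. If $S\cap S^g=\varnothing$, its support is $S\cup S^g$. So there are at least $v$ packets of width $2s$. They are nontrivial on $Z$, hence on $N_{b-1}$.

3. *Packets of width at most $s$ that are nontrivial on $N_{b-1}$.* Let $\rho$ be their number. Then $\rho\ge\rho_0$.

Therefore
$$n\ge u+v+\rho.\tag{6}$$

Choose $\theta\in\operatorname{Irr}(N_b)$ under $\chi$ and over $\lambda$. Since $N_b$ acts trivially on $\Delta$, every constituent of $\theta_Z$ has support $S$. Hence every constituent of $(\theta\bar\theta)_Z$ has support contained in $S$.

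For each degree jump $j\ge b$, the character $(\theta\bar\theta)_{N_j}$ has a nonprincipal linear constituent, as in Section 3. Choose an irreducible constituent of $\theta\bar\theta$ over it, and then a packet of $\chi\bar\chi$ over that constituent. This packet has depth $j$ and belongs to the third family. Thus
$$d\le b+1+2\rho.\tag{7}$$

Put $x=\log_2(\rho+1)$. Proposition 4.2 gives $\log_2s\le6+2x$ and $b\le\operatorname{dl}(N^\Delta)+12+4x$. Combining these with Proposition 3.2, (7) and (6), we obtain
$$\begin{aligned}
d&\le\tfrac52(u+v)+(19+6x)(61+14x)+13+4x+2\rho\\
&\le\tfrac52n+(19+6x)(61+14x)+13+4x-\tfrac12\rho\\
&\le\tfrac52n+84x^2+636x+1173-2^{x-1}.
\end{aligned}$$

On $[0,\infty)$, the function $84x^2+636x+1173-2^{x-1}$ attains its maximum in $[12,13]$, where it is concave. At $x=13$ its value is $19541$ and its derivative lies between $-20$ and $0$. So its maximum is less than $20000$, and $d\le\frac52n+D$. ∎

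## 6. Examples

It remains to prove the second half of Theorem A. We use wreath products with $AGL(2,3)$, as Dixon [5] and Newman [12] did for solvable groups of given degree.

**Lemma 6.1.** *Let $A$ be solvable with a faithful nonreal $\theta\in\operatorname{Irr}(A)$. Let $T=AGL(2,3)$ act on the nine points of $\mathbb F_3^2$. Then $G=A\wr T$ has a faithful nonreal $\chi\in\operatorname{Irr}(G)$ with*
$$\eta(\chi)=\eta(\theta)+2,\qquad\operatorname{dl}(G)=\operatorname{dl}(A)+5.$$

*Proof.* Let $\chi$ be afforded by the natural module $\bigoplus_xV_x$, where the $x$th factor of $A^9$ acts on $V_x$ with character $\theta$. This module is faithful and irreducible. Restriction to one factor shows that $\chi$ is not real.

The character $\chi\bar\chi$ is afforded by $\bigoplus_{x,y}V_x\otimes V_y^*$. Since $\theta$ is not real, the $72$ summands with $x\ne y$ are pairwise nonisomorphic irreducible $A^9$-modules. They are permuted transitively by $T$, so their sum is irreducible.

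Among the summands with $x=y$, the $A^9$-fixed points form the doubly transitive permutation module of $T$. This gives one nonprincipal constituent. Each nonprincipal constituent of $\theta\bar\theta$ gives one further constituent of $\chi\bar\chi$. All these constituents are distinguished by their restrictions to $A^9$. So $\eta(\chi)=\eta(\theta)+2$.

The group $T$ has derived length $5$. Its subgroup $T^{(3)}$ consists of the maps $x\mapsto\pm x+w$, and $T^{(4)}$ consists of the translations.

Fix $a\in A$. For $x\ne y$ let $f(x,y)\in A^9$ have entries $a$ at $x$, $a^{-1}$ at $y$, and $1$ elsewhere. These elements are all conjugate and lie in $G'$. Suppose they lie in $G^{(i)}$, where $i\le3$. Taking a commutator with the point reflection in $y$ shows that
$$f(x,y)f(x',y)^{-1}=f(x,x')\in G^{(i+1)},\qquad x'=2y-x.$$
So they all lie in $G^{(4)}$.

A commutator with a translation not parallel to $x-y$ now gives an element of $G^{(5)}$ with entry $a$ at $x$. Thus $G^{(5)}\le A^9$ projects onto $A$, and $\operatorname{dl}(G)=\operatorname{dl}(A)+5$. ∎

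It therefore suffices to give faithful nonreal examples with $(\eta,\operatorname{dl})=(1,6)$ and $(2,8)$. In both, $G$ has a normal subgroup $E$ such that $(\chi\bar\chi)_E$ is the regular character of the elementary abelian group $E/Z(E)$. Then $\eta(\chi)$ is the number of nonzero $G$-orbits on $E/Z(E)$.

**The case $\eta=1$.** This example occurs in [3, Theorem A(v)]. The group $Sp(4,3)$ contains $2^{1+4}_-.A_5$ (see [4]), and hence a subgroup $A=2^{1+4}_-.D_{10}$ with $A^{(3)}=\{\pm1\}$.

The stabilizer of a nonzero vector in $2^{1+4}_-$ has order at most $2$, and elements of order $5$ fix no nonzero vector. So $A$ is transitive on the $80$ nonzero vectors.

Let $E$ be extraspecial of order $3^5$ and exponent $3$, and put $G=E\rtimes A$. A character of $E$ of degree $9$ is $G$-invariant. By coprimality it extends to $\chi\in\operatorname{Irr}(G)$, which is faithful and nonreal. Then $\eta(\chi)=1$. Since $G^{(4)}=E$, we have $\operatorname{dl}(G)=6$.

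**The case $\eta=2$.** Let
$$A=\Gamma U(3,2)\cong3^{1+2}{:}GL(2,3)\le Sp(6,2).$$
By Witt's theorem it has two nonzero orbits on $\mathbb F_4^3=\mathbb F_2^6$, the isotropic and the nonisotropic vectors. It has derived length $6$, and $A^{(5)}$ is the group of scalars $\mathbb F_4^\times$.

Let $E=C_4\circ2^{1+6}\le SL(8,\mathbb C)$ act irreducibly. The automorphisms of $E$ that centralize $Z(E)$ induce $Sp(6,2)$ on $E/Z(E)$, with kernel $\operatorname{Inn}(E)$; see [8]. They fix the natural character, so they are induced by matrices in $SL(8,\mathbb C)$.

Let $G$ be the preimage of $A$ in the normalizer of $E$ in $SL(8,\mathbb C)$, and let $C$ be the scalar group of order $8$. Then $G/EC\cong A$. The natural character $\chi$ of $G$ is faithful, irreducible and nonreal, and $\eta(\chi)=2$.

Since $A^{(5)}$ has no nonzero fixed vector on $EC/C$, we have $G^{(6)}C=EC$. So $G^{(6)}$ has derived length $2$, and $\operatorname{dl}(G)=8$.

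Applying Lemma 6.1 repeatedly gives examples with $(\eta,\operatorname{dl})=(2k+1,\,5k+6)$ and $(2k+2,\,5k+8)$ for all $k\ge0$. This completes the proof of Theorem A. ∎

**Question.** Is $\operatorname{dl}(G/\ker\chi)\le(5\eta(\chi)+7)/2$ for every solvable $G$ and every $\chi\in\operatorname{Irr}(G)$?
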